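# The Erdős–Tuza problem on balanced colourings: long cycles, sparse graphs and all cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Tuza asked whether every balanced $m$-colouring of a large complete graph contains a rainbow copy of a given graph with $m$ edges. We prove that the answer is yes for all sufficiently long cycles. More generally, for graphs of cycle rank at most $m/\log^8 m$, one density parameter decides the answer outside a window of ratio $O(\log^2m)$. It follows that the least cycle rank of a counterexample is $m^{2/3+o(1)}$. We also show that almost all graphs are counterexamples, and we prove the conjecture of Axenovich and Clemen that every clique on at least four vertices is one.

## 1. Introduction

An edge-colouring of $K_n$ with $m$ colours is *balanced* if every vertex meets exactly $d$ edges of each colour, so that $n=md+1$. A subgraph is *rainbow* if its edges have distinct colours. Let $F$ be a graph with $m$ edges and no isolated vertices. Call $F$ *unavoidable* if, for all large $n$, every balanced $m$-colouring of $K_n$ contains a rainbow $F$. Otherwise call $F$ *avoidable*. Erdős and Tuza [8] asked in 1993 whether every graph is unavoidable; see also [6].

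### Previous results

Forests are trivially unavoidable, and Erdős and Tuza [8] proved that $K_3$ and $C_4$ are unavoidable. To my knowledge, no other 2-connected graph was known to be unavoidable.

For cycles there is a parity difficulty, which goes back to [8]. Let $m\equiv2\pmod4$, split the vertices into two halves, and use $m/2$ colours between the halves and the other $m/2$ inside them. Such a colouring can be almost perfectly balanced, yet it has no rainbow $C_m$. A proof for cycles must therefore use exact balance.

Axenovich and Clemen [2] showed that $K_q$ is avoidable for almost all $q$. This includes all $q\ge10$ with $q\equiv2,3\pmod4$, and they announced the cases $q=6,7$. They conjectured that $K_q$ is avoidable for every $q\ge4$. Clemen and Wagner [5] settled $q=4$ by computer search.

In the related setting of proper colourings, which includes $d=1$, Bowtell, Montgomery, Müyesser and Pokrovskiy [4] recently found rainbow cycles of length $n-O(1)$. In our problem $d$ is large, but no colour may be left unused.

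### New results

Logarithms are natural. The *cycle rank* $r(F)$ is the least number of edges whose removal leaves a forest. Writing $\delta$ for minimum degree, put
$$\psi(F)=\max\{\delta(H)e(H):H\subseteq F,\ \delta(H)\ge3\},$$
with $\psi(F)=0$ if there is no such $H$.

**Theorem 1.** *Let $m$ be sufficiently large and $n\ge m^8$. Every balanced $m$-colouring of $K_n$ contains a rainbow copy of every graph $F$ without isolated vertices such that*
$$e(F)\le m,\qquad r(F)\le \frac m{\log^8m},\qquad \psi(F)\le\frac m{5\log m}.$$

**Theorem 2.** *Let $F$ have $m\ge2$ edges. If some nonempty subgraph $H$ satisfies $e(H)^2\ge20\,v(H)\,m\log m$, then $F$ is avoidable. In particular, $F$ is avoidable if $\psi(F)\ge40m\log m$.*

**Corollary 3.** *The following hold for all sufficiently large $m$.*

1. *The cycle $C_m$ is unavoidable.*
2. *The least cycle rank of an avoidable graph with $m$ edges is $\Omega((m/\log m)^{2/3})$ and $O((m\log m)^{2/3})$.*
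3. *Every graph with $m$ edges and girth at least $\log^{10}m$ is unavoidable. Some graph with $m$ edges and girth $\Omega(\log m/\log\log m)$ is avoidable.*
4. *Every graph with $m$ edges and average degree at least $40\log m$ is avoidable. Hence almost all graphs are avoidable.*

**Theorem 4.** *$K_q$ is avoidable for every $q\ge4$.*

Theorem 1 needs both a polynomial lower bound on $n$ and some restriction on $r(F)$.

**Proposition 5.**

1. *If $m=2^k+1$ with $k\ge2$, some balanced $m$-colouring of $K_{(m-1)^2}$ has no rainbow $C_m$.*
2. *If $k\ge3$ is odd, the disjoint union of $(2^k-2)/3$ triangles and one edge is avoidable.*

Our method requires $m$ to be large. It does not decide the small cases $C_6$ and $2K_3$ singled out in [8].

### Method

After deleting a few colours and vertices, we label the remaining vertices and colours by elements of a group $G\cong\mathbb F_2^k$. The label of each remaining edge's colour is the sum of the labels of its ends. This gives a necessary condition for a set of colours to form a path between two given vertices. We build an absorber for which the condition is also sufficient. We then show, using $\gcd(n,d)=1$, that the deleted colours can correct any discrepancy in $G$.

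Combining switchings and absorption with hidden algebraic structure is in the spirit of Montgomery [11] and Müyesser and Pokrovskiy [12], though we use none of their results. The only external result in the proof of Theorem 1 is Kneser's theorem.

The negative results use the lexicographic products of [2], and Theorem 4 develops the Sidon-set argument of that paper. The random construction for Theorem 2 is related to those for rainbow cliques in [1, 3]. Proposition 5 builds on the colouring of Maamoun and Meyniel [10].

## 2. The group of a colouring

In Sections 2–4, $m$ is sufficiently large and $n=md+1\ge m^8$. We fix a balanced colouring with vertex set $V$ and colour set $\mathcal C$. Let $e_c(X,Y)$ count the ordered pairs in $X\times Y$ that form an edge of colour $c$. Thus
$$e_c(X,V)=d|X|,\qquad \sum_c e_c(X,Y)\le|X||Y|.$$
We identify sets of colours with vectors in $\mathbb F_2^{\mathcal C}$, and write $S(P)$ for the colour set of a rainbow path $P$.

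**Lemma 6.** *Any distinct vertices $x,y$ are joined by a rainbow path $xuvy$ avoiding any given set of at most $m/10$ colours, with $u,v$ outside any given set of at most $3m$ vertices.*

*Proof.* Of the $n^2$ pairs $(u,v)$, only $O(mn)$ give a forbidden or repeated vertex. At most $0.3n^2$ give a forbidden colour, and at most $3dn$ give a repeated colour. ∎

We call these paths *connectors*.

**Lemma 7 (short relations).** *Let $|I|\le m$, and let $\Gamma\subseteq\mathbb F_2^I$ consist of vectors of weight at most $8$. Suppose that every vector of weight $4$ is the sum of an element of $\Gamma$ and a vector of weight at most $3$. Then every vector of weight at most $3$ in the span of $\Gamma$ is a sum of at most $500\log^2m$ elements of $\Gamma$.*

*Proof.* Let $\|w\|$ be the least number of elements of $\Gamma$ with sum $w$, or $\infty$ if $w$ is outside their span. This defines a translation-invariant distance. Let $B$ be the set of vectors of weight at most $3$. By repeated reduction, a vector of weight $s$ is within distance $s$ of $B$. Put $k=\lceil3\log_2m\rceil$ and $\kappa=12(k+1)$. Then $|B|\le2^k$.

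Choose vectors $w_1,\dots,w_j$ of weight at most $6$, for as long as possible, such that
$$\kappa<\operatorname{dist}\big(w_i,\langle w_1,\dots,w_{i-1}\rangle\big)\le2\kappa.$$
They are independent, and every nonzero element of their span $\Sigma$ has norm greater than $\kappa$.

We have $j\le k$. Otherwise the $2^{k+1}$ elements of $\langle w_1,\dots,w_{k+1}\rangle$ are each within distance $6(k+1)$ of $B$. Two of them are then that close to the same point of $B$, and hence within distance $\kappa$ of each other, a contradiction. Since $\Sigma$ is spanned by $j$ vectors of norm at most $2\kappa$, all its elements have norm at most $2k\kappa$.

For $u,v\in B$, write $u\sim v$ if $\operatorname{dist}(u+v,\Sigma)\le\kappa$. By maximality, this is equivalent to $\operatorname{dist}(u+v,\Sigma)\le2\kappa$. Hence $\sim$ is an equivalence relation.

For $i\in I$ and $u\in B$, choose $\tau_i(u)\in B$ within distance $1$ of $u+\{i\}$. Each $\tau_i$ respects $\sim$, because $\kappa+2\le2\kappa$. Also $\tau_i\tau_i(u)\sim u$ and $\tau_i\tau_{i'}(u)\sim\tau_{i'}\tau_i(u)$. So these maps define an action of $\mathbb F_2^I$ on $B/{\sim}$.

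Applying the at most eight maps belonging to some $\gamma\in\Gamma$ moves a point by distance at most $9$. Thus $\Gamma$ acts trivially, and so does its span. A vector $w\in B$ sends the class of $0$ to the class of $w$. If $w$ lies in the span of $\Gamma$, it follows that $w\sim0$. Therefore $\|w\|\le(2k+1)\kappa\le500\log^2m$. ∎

### A stable group

Let $W\subseteq\mathcal C$ and $Z\subseteq V$ satisfy $|W|+|Z|\le m/20$. Let $K_{W,Z}$ be the graph left after deleting the vertices in $Z$ and the edges with colours in $W$. A *switch* is a pair $(P,P')$ of rainbow paths in $K_{W,Z}$ with the same two ends, each with at most four edges. The two paths may share vertices and colours.

Let $\Gamma(W,Z)$ be the set of vectors $S(P)+S(P')$ arising from switches, and let $\Lambda(W,Z)$ be its span. Put
$$G(W,Z)=\mathbb F_2^{\mathcal C\setminus W}/\Lambda(W,Z).$$

Any four colours outside $W$ form a path in $K_{W,Z}$, found greedily, and the ends of this path are joined by a connector in $K_{W,Z}$. So $\Gamma(W,Z)$ satisfies the hypothesis of Lemma 7. In particular, every element of $G(W,Z)$ has a representative of weight at most $3$, and $|G(W,Z)|\le m^3$.

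If $W'\supseteq W$ and $Z'\supseteq Z$, inclusion induces a homomorphism $G(W',Z')\to G(W,Z)$. It is surjective. Indeed, for $c\notin W$, take an edge of colour $c$ outside $Z'$ and join its ends by a connector in $K_{W',Z'}$. The edge and the connector form a switch in $K_{W,Z}$.

Put $L=\log^6m$. Start with $W=Z=\varnothing$. Whenever adding at most $L$ colours and vertices in total increases $|G(W,Z)|$, add them. Each step at least doubles the order of the group, so the process ends with
$$|W|+|Z|\le5\log^7m.$$
**Fix this pair $(W,Z)$**, and put $G=G(W,Z)$. Let $g:\mathbb F_2^{\mathcal C\setminus W}\to G$ be the quotient map. For every extension $(W',Z')$ by at most $L$ elements, the surjection above is an isomorphism. Hence
$$\Lambda(W',Z')=\{S\subseteq\mathcal C\setminus W':g(S)=0\}.\tag{1}$$

Fix a root $o\in V\setminus Z$ and put $\varphi(o)=0$. For any other $u\notin Z$, put $\varphi(u)=g(S(P))$, where $P$ is any rainbow $o$–$u$ path in $K_{W,Z}$ with at most four edges. This is well defined by the definition of a switch. Moreover,
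$$\varphi(u)+\varphi(v)=g(c)\quad\text{for every edge $uv$ of $K_{W,Z}$ with colour $c$.}\tag{2}$$
This is immediate if $o\in\{u,v\}$. Otherwise, append $uv$ to a connector from $o$ to $u$ in $K_{W,Z}$ that avoids $c$ and $v$.

Call the sets $V_h=\varphi^{-1}(h)$ *blocks*. Counting edges of a colour $c\notin W$ gives $|V_h|\le|V_{h+g(c)}|+|Z|$. Every element of $G$ is a sum of at most three elements $g(c)$, so any two blocks differ in size by at most $3|Z|$. Also, by (2), some block has at least $d-|Z|$ vertices. Consequently,
$$\big||V_h|-n/|G|\big|\le4|Z|\quad\text{for all }h,\qquad |G|\le m.\tag{3}$$

### The deleted colours realise every element

The *value* of a pair $u,v\notin Z$ is $\varphi(u)+\varphi(v)$. For $c\in\mathcal C$, let $A_c$ be the set of $h\in G$ for which there are $3m$ vertex-disjoint edges of colour $c$ and value $h$. For $c\notin W$ we have $A_c=\{g(c)\}$.

**Lemma 8.** *The sumset $\sum_{c\in W}A_c$ equals $G$.*

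*Proof.* For each $c\in W$ and $h\notin A_c$, take a maximal matching of edges of colour $c$ and value $h$. Let $Z_1$ consist of $Z$ and the vertices of all these matchings. Then $z=|Z_1|\le m^{9/4}$. Every edge of colour $c$ within $V\setminus Z_1$ has its value in $A_c$. In particular, every $A_c$ is nonempty.

We claim that the hypergraph on $G$ with edges $A_c$, $c\in W$, is connected. Otherwise, let $D$ be a component not containing $0$. Each $A_c$, $c\in\mathcal C$, is contained in $D$ or disjoint from it. Suppose that $j$ colours have $A_c\subseteq D$.

Let $N$ count the ordered pairs of vertices in $V\setminus Z_1$ with value in $D$. Since $0\notin D$, every such pair is an edge. Counting by colours gives
$$N=jd(n-2z)+O(mz^2).$$
By (3), we can write $|V_h\setminus Z_1|=(n-z)/|G|+\varepsilon_h$, where $\sum_h\varepsilon_h=0$ and $\varepsilon_h=O(z)$. When we count by blocks, the terms linear in the $\varepsilon_h$ cancel, giving
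$$N=\sum_{a\in D}\sum_{h\in G}|V_h\setminus Z_1|\,|V_{h+a}\setminus Z_1|=\frac{|D|}{|G|}n(n-2z)+O(m^2z^2).$$
Therefore
$$(jd|G|-|D|n)(n-2z)=O(m^3z^2)=O(m^{15/2}).$$
Since $n\ge m^8$, the integer $jd|G|-|D|n$ is zero. As $\gcd(d,n)=1$, it follows that $d$ divides $|D|$. This contradicts $0<|D|\le m<d$ and proves the claim.

If $W$ is empty, the claim says that $G$ is trivial. Otherwise, let $H$ be the stabiliser of $A=\sum_{c\in W}A_c$. Kneser's theorem [9] states that
$$\frac{|A|}{|H|}\ge1+\sum_{c\in W}\left(\frac{|A_c+H|}{|H|}-1\right).$$
The images of the $A_c$ form a connected hypergraph on $G/H$, so the right side is at least $|G/H|$. Hence $A=G$. ∎

## 3. The absorber

For $X\subseteq V\setminus Z$ and $c\in\mathcal C$, let $N_c(X)$ be the set of vertices outside $Z$ that send at least $4m$ edges of colour $c$ to $X$. Then $e_c(X,V\setminus N_c(X))\le4mn+d|Z|\le5m^2d$. Hence
$$e_c(X,N_c(X))\ge d(|X|-5m^2),\qquad |N_c(X)|\ge|X|-5m^2.\tag{4}$$
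From any vertex of $N_{c_j}\cdots N_{c_1}(X)$ we can *backtrack* to $X$ along edges of colours $c_j,\dots,c_1$. At each step we may exclude any set of fewer than $4m$ vertices.

For a colour set $S$, let $X_S$ be the union of the sets $N_{c_j}\cdots N_{c_1}(X)$ over all orderings $c_1,\dots,c_j$ of $S$. Put $X_\varnothing=X$.

The next lemma is the main step. It finds one small set of colours that leads from a fixed vertex to most of a block.

**Lemma 9.** *Let $(W_0,Z_0)$ extend $(W,Z)$ by at most $L/2$ elements. There exist sets $U\subseteq\mathcal C\setminus W_0$ and $Y\subseteq V\setminus Z_0$ with $|U|+|Y|=O(\log^5m)$, a vertex $x\in Y$, and a set $X\subseteq V\setminus(Z\cup Y)$ with $|X|\ge0.9n/|G|$, with the following property.*

*For every $v\in X$ and every set $Q$ of at most $3m$ vertices, $K_{W,Z}$ contains a rainbow $x$–$v$ path with colour set $U$ whose inner vertices lie in $Y\cup(V\setminus Q)$.*

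*Proof.* Put $t=\lceil500\log^2m\rceil$ and $\eta=1/(8000t)$. Choose $x_0\notin Z_0$ and $c_0\notin W_0$. Initially, let $X$ be the set of colour-$c_0$ neighbours of $x_0$ outside $Z$, and let $W'=W_0\cup\{c_0\}$ and $Z'=Z_0\cup\{x_0\}$. Perform either of the following moves whenever it multiplies $|X|$ by more than $1+\eta$.

* **Colour move.** Choose $S\subseteq\mathcal C\setminus W'$ with $|S|\le8t$. Replace $X$ by $X_S$, and add $S$ to $W'$.
* **Switch move.** Choose a switch $(P,P')$ in $K_{W',Z'}$. Put $A=S(P)\setminus S(P')$ and $A'=S(P')\setminus S(P)$. Replace $X$ by $X_A\cup X_{A'}$. Add the colours of both paths to $W'$ and their vertices to $Z'$.

Initially $|X|\ge n/(2m)$, so there are $O(\eta^{-1}\log m)=O(\log^3m)$ moves. They add $O(\log^5m)$ colours and vertices. Thus (1) applies to the final pair $(W',Z')$.

**The final set has size at least $0.95n/|G|$.** Put $I=\mathcal C\setminus W'$. In this part of the proof, all colour sets are subsets of $I$ of size at most $8t$. By (4), and since no move is possible,
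$$(1-\eta)|X|\le|X_S|\le(1+\eta)|X|.\tag{5}$$
If $c\notin S$, then $N_c(X_S)\subseteq X_{S+c}$, so
$$e_c(X_S,X_{S+c})\ge(1-2\eta)d|X|.\tag{6}$$
By symmetry, (6) also holds when $c\in S$.

Let $f_S$ be the indicator function of $X_S$, and let $M_c$ be the adjacency matrix of colour $c$ divided by $d$. The function $M_cf_S$ takes values in $[0,1]$ and has sum $|X_S|$. Hence
$$\|M_cf_S-f_{S+c}\|_1=|X_S|+|X_{S+c}|-\tfrac2d\,e_c(X_S,X_{S+c})\le6\eta|X|.$$
Put $\rho(S,T)=\|f_S-f_T\|_1/|X|$. Since $M_c$ does not increase the $\ell^1$ norm,
$$\rho(S+c,T+c)\le\rho(S,T)+12\eta.\tag{7}$$

Consider a switch in $K_{W',Z'}$, with vector $\gamma=A+A'$. No switch move is possible, so $|X_A\cup X_{A'}|\le(1+\eta)|X|$. With (5), this gives $\rho(A,A')\le4\eta$. Applying (7) to the at most four colours of $A$ gives $\rho(\varnothing,\gamma)\le52\eta$. If $|S|\le8t-8$, then at most eight applications of (7) give
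$$\rho(\varnothing,\gamma+S)\le\rho(\varnothing,\gamma)+\rho(\gamma,\gamma+S)\le148\eta+\rho(\varnothing,S).$$
Thus every sum $S$ of at most $t$ elements of $\Gamma(W',Z')$ satisfies $\rho(\varnothing,S)\le148\eta t$.

Let $a,b\in I$ be distinct colours with $g(a)=g(b)$. By (1) and Lemma 7, $\{a,b\}$ is such a sum. One more application of (7) gives
$$|X_{\{a\}}\mathbin\triangle X_{\{b\}}|\le160\eta t|X|=0.02|X|.\tag{8}$$

Choose one colour $a\in I$ for each value taken by $g$ on the colours of $I$. Let $X^*$ be the union of the corresponding sets $X_{\{a\}}$, so that $|X^*|\le(1+\eta)|G||X|$. By (6) and (8), every $c\in I$ satisfies $e_c(X,X^*)\ge0.97d|X|$. Summing over $I$ gives
$$|X||X^*|\ge0.97\,d\,|I|\,|X|\ge0.96\,n|X|.$$
Hence $|X|\ge0.95n/|G|$, as claimed.

**Construction of the paths.** Starting at $x_0$, link the chosen switches in series. Join $x_0$ to one end of the first switch, its other end to one end of the second, and so on. Use connectors whose colours and inner vertices avoid $W'$, $Z'$ and one another. Let $x$ be the last end in this series, or $x_0$ if there are no switches.

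Let $U$ consist of $W'\setminus W_0$ and the connector colours. Let $Y$ consist of $Z'\setminus Z_0$ and the connector vertices. Delete $Y$ from $X$, which leaves at least $0.9n/|G|$ vertices.

Given $v$ and $Q$, backtrack from $v$ through all the moves, avoiding $Q$, $Y$ and previously visited vertices. Then step to $x_0$ in colour $c_0$, and follow the connectors and switches to $x$. At a switch, take $P'$ if the backtracking used $A$, and take $P$ if it used $A'$. In either case, each colour of $S(P)\cup S(P')$ is used exactly once. The resulting path has the required properties. ∎

**Lemma 10 (absorber).** *There exist $U\subseteq\mathcal C\setminus W$ and $Y\subseteq V\setminus Z$ with $|U|+|Y|=O(\log^5m)$, and distinct $x_1,x_2\in Y$, with the following property. Suppose that*
$$U\subseteq S\subseteq\mathcal C\setminus W,\qquad g(S)=\varphi(x_1)+\varphi(x_2).$$
*Then, for every set $Q$ of at most $m$ vertices, there is a rainbow $x_1$–$x_2$ path with colour set $S$ whose inner vertices lie in $Y\cup(V\setminus Q)$.*

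*Proof.* Apply Lemma 9 to $(W,Z)$, obtaining $U_1,Y_1,x_1,X_1$. Apply it again to $(W\cup U_1,Z\cup Y_1)$, obtaining $U_2,Y_2,x_2,X_2$. Put $U=U_1\cup U_2$ and $Y=Y_1\cup Y_2$. By (2), $X_i$ lies in the block with label $\varphi(x_i)+g(U_i)$.

Given $S$, apply the maps $N_c$, $c\in S\setminus U$, to $X_1$ in any order. By (4), the resulting set $X'$ has at least $0.9n/|G|-5m^3$ vertices. It lies in the block with label
$$\varphi(x_1)+g(U_1)+g(S\setminus U)=\varphi(x_2)+g(U_2).$$
This is the block containing $X_2$. By (3), there is a vertex $v\in X'\cap X_2$ outside $Q\cup Y$.

Backtrack from $v$ to some $v'\in X_1$, avoiding $Q\cup Y$ and repetitions. Use Lemma 9 to join $v'$ to $x_1$, and then $v$ to $x_2$. Each time, take as the excluded set $Q\cup Y$ together with the part of the path already built. This set has at most $3m$ vertices. Since $Y_1$ and $Y_2$ are disjoint, the three pieces form the required path. ∎

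## 4. Proof of Theorem 1

We need two further embedding lemmas.

**Lemma 11.** *Let $x,y\notin Z$ be distinct, and let at most $m/10$ colours be forbidden. There are an integer $j\le23\log m$ and a set $R$ of at most $2j$ non-forbidden colours with the following property.*

*For every $T\subseteq\mathcal C\setminus R$ and every set $Q$ of at most $2m$ vertices, there is a rainbow $x$–$y$ path whose colours are those of $T$ and exactly $j$ colours of $R$, and whose inner vertices avoid $Q\cup Z$.*

*Proof.* Call a colour *available* if it is neither forbidden nor already chosen for $R$. Choose an available colour, and let $X$ be the neighbourhood of $x$ in that colour, with $Z$ removed. While $|X|<0.6n$, we choose two available colours $a,b$ and replace $X$ by $N_a(X)\cup N_b(X)$.

We can make each step multiply $|X|$ by at least $1.1$. Choose $a$ arbitrarily. If $|N_a(X)|\ge1.1|X|$, any $b$ will do. Otherwise $|N_a(X)|<0.66n$. At least $0.8m$ colours are available, so some available $b$ has
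$$e_b(X,N_a(X))\le\frac{0.66n|X|}{0.8m}\le0.83d|X|.$$
By (4), $|N_b(X)\setminus N_a(X)|\ge0.17|X|-5m^2$. So the union has size at least $1.17|X|-10m^2\ge1.1|X|$.

Do the same from $y$, with new colours. Let $R$ be the set of all chosen colours, and let $j$ be two more than the total number of steps. Then $j\le2\log(2m)/\log1.1+4\le23\log m$.

Given $T$, apply the maps $N_c$, $c\in T$, to the final set grown from $x$. By (4), the result meets the final set grown from $y$ in at least $0.1n$ vertices. Choose a common vertex outside $Q\cup\{x,y\}$, and backtrack from it to both $x$ and $y$. Fewer than $4m$ vertices need to be excluded at each step. ∎

**Lemma 12.** *Let $J$ be a graph with at most $m$ vertices and at most $m$ edges. Suppose that $\delta(H)e(H)\le m/(5\log m)$ for every subgraph $H$. Then there is a rainbow copy of $J$ avoiding any given sets of at most $m^{1/3}$ colours and at most $m$ vertices.*

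*Proof.* Order the vertices so that $v_i$ has minimum degree in $J_i=J[v_1,\dots,v_i]$. Write $D_i=\delta(J_i)$ and $e_i=e(J_i)$. Then $D_i=e_i-e_{i-1}\le\sqrt m$, and
$$\sum_iD_i^2\le\frac m{5\log m}\sum_{i:\,e_i>0}\frac{e_i-e_{i-1}}{e_i}\le\frac{m(1+\log m)}{5\log m}<\frac m4.$$
For distinct $u,v\in V$, let $a(u,v)$ be the proportion of vertices joined to $u$ and $v$ in the same colour. Balance gives $\sum_{v\ne u}a(u,v)\le d$.

Embed the vertices in order. At step $i$, let $\sigma_i$ be the sum of $a$ over pairs of images of earlier neighbours of $v_i$. Stop if $\sigma_i>1/4$. Otherwise choose the image of $v_i$ uniformly among the vertices that extend the rainbow embedding and respect the forbidden sets. The number of excluded vertices is at most
$$2m+D_i(m^{1/3}+e_i)d+\sigma_in\le n/2.$$
Thus each pair of vertices contributes at most $2d/n\le2/m$ to the expectation of $\sigma_i$, where we set $\sigma_i=0$ if the process has already stopped. By Markov's inequality, the probability of ever stopping is at most $\sum_i4\binom{D_i}2\cdot\frac2m<1$. ∎

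*Proof of Theorem 1.* Let $F^\circ$ be the 2-core of $F$, obtained by repeatedly deleting vertices of degree at most one. Since $d>2m$, any rainbow copy of $F^\circ$ extends greedily to a rainbow copy of $F$. So it suffices to embed $F^\circ$, which has at most $m$ vertices. Put $p=m-e(F^\circ)$ and $r=r(F)$.

Decompose $F^\circ$ into at most $6r$ *threads*, meaning paths with distinct ends whose inner vertices have degree two in $F^\circ$. To do this, suppress the vertices of degree two, turning each cycle component into a loop. At most $3r$ edges remain. Then split each loop in two.

Let $P_1,\dots,P_k$ be the threads with at least $50\log m$ edges, with $P_k$ longest. Obtain $J$ from $F^\circ$ by deleting their edges and inner vertices. Then $e(J)\le300m/\log^7m$. Together with the bound on $\psi(F)$, this verifies the hypothesis of Lemma 12.

Take $U,Y,x_1,x_2$ from Lemma 10. Embed $J$ avoiding the colours $W\cup U$ and the vertices $Z\cup Y$. Let $a_i,b_i$ be the images of the ends of $P_i$.

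**Case 1: $p\ge50\log m$.** For each pair $a_i,b_i$, use Lemma 11 to choose $j_i$ and a reserve $R_i$. Make the reserves disjoint from one another and from the colours of $J$. This is possible because only $o(m)$ colours are involved.

Embed $P_1,\dots,P_k$ in order, avoiding $Y$ and all previously used vertices. For $P_i$, let $T$ contain the at most $23\log m$ unused colours of $R_{i-1}$, where $R_0=\varnothing$. Add colours that are neither used nor reserved until $|T|=e(P_i)-j_i$.

There are always enough colours. Each later reserve is smaller than its thread, so the number of colours used or reserved never exceeds $e(F^\circ)+23\log m\le m$. This completes the embedding.

**Case 2: $p<50\log m$.** Now $e(P_k)\ge(m-p)/(6r)\ge\frac17\log^8m$. Discard $p$ colours outside $W\cup U$ that do not occur on $J$. Let $\mathcal C_0$ be the set of colours outside $W$ that are neither discarded nor used on $J$. By Lemma 8, choose $\alpha_c\in A_c$ for $c\in W$ such that
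$$\sum_{c\in W}\alpha_c=g(\mathcal C_0)+\sum_{i=1}^k\big(\varphi(a_i)+\varphi(b_i)\big).\tag{9}$$
By the definition of $A_c$, we can choose disjoint edges outside $Z$, $Y$ and the copy of $J$, one of colour $c$ and value $\alpha_c$ for each $c\in W$.

Link these edges by connectors into a path from $a_k$ to $x_1$. Join $x_2$ to $b_k$ by one more connector. The connectors use new colours from $\mathcal C_0\setminus U$ and new inner vertices outside $Z\cup Y$. These two partial paths use $4|W|+6$ colours in total.

Embed $P_1,\dots,P_{k-1}$ as in Case 1, using only unused colours of $\mathcal C_0\setminus U$. There are enough colours because
$$|U|+4|W|+6+23\log m=O(\log^7m)<e(P_k).$$
Let $S$ be the set of colours of $\mathcal C_0$ that are still unused. Then $S\supseteq U$. Sum the values of all edges placed so far on $P_1,\dots,P_k$. By telescoping and (2),
$$\sum_{i=1}^k\big(\varphi(a_i)+\varphi(b_i)\big)+\varphi(x_1)+\varphi(x_2)=\sum_{c\in W}\alpha_c+g(\mathcal C_0\setminus S).$$
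With (9), this gives $g(S)=\varphi(x_1)+\varphi(x_2)$.

The only vertices of $Y$ used so far are $x_1$ and $x_2$. So Lemma 10 joins them by a rainbow path with colour set $S$ and new inner vertices. Each of the $m-p=e(F^\circ)$ undiscarded colours has now been used exactly once. The last thread therefore has the correct length, and we have a rainbow $F^\circ$. ∎

## 5. Proof of Theorem 2

Given a balanced colouring of $K_N$ with colour degree $d$, its $k$th *lexicographic power* is defined on the words of length $k$ over $V(K_N)$. Two words receive the colour of their letters in the first position where they differ. This colouring is balanced, with colour degree $d(1+N+\dots+N^{k-1})$.

Write $v=v(H)$, $e=e(H)$ and $N=4m+1$. The hypothesis gives $e\ge8$ and $v\le m/(20\log m)$, so $2vN\le m^2$. Split the $2m$ nonzero distances $\pm x$ of $\mathbb Z_N$ into $m$ pairs, uniformly at random. Colour each edge by the pair containing its distance. This colouring is balanced. We show that, with positive probability, none of its powers contains a rainbow $H$.

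An embedding of $H$ in any power determines a rooted tree with at most $2v-1$ nodes. Its nodes are the $v$ image words and their pairwise longest common prefixes, ordered by the prefix relation. Label each non-root node by its first letter after its parent's prefix. The *pattern* of the embedding is this abstract labelled tree, with its leaves identified with $V(H)$.

A pattern is specified by giving each node's parent and label. So there are at most $(2vN)^{2v}\le m^{4v}$ patterns, over all powers together. The pattern assigns to every edge of $H$ a distance in $\mathbb Z_N$, which determines its colour.

Fix a pattern. If two edges have the same distance, the copy is not rainbow. Otherwise the $e$ distances are distinct, and the probability that they lie in different pairs is
$$\prod_{i=0}^{e-1}\left(1-\frac i{2m-i}\right)\le\exp\left(-\frac{e(e-1)}{4m}\right)<m^{-4v}.$$
Here we used $e(e-1)>0.8e^2\ge16vm\log m$. A union bound proves the first assertion. The second follows from $\delta(H)\le2e(H)/v(H)$. ∎

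## 6. Cliques and algebraic examples

We use an observation from [2]. Take a rainbow clique on at least three vertices in a lexicographic power, and consider the first position where its words do not all agree. Their letters there are pairwise distinct, since two equal letters and a different third letter would give a repeated colour. So the clique is coloured like a rainbow clique in the base colouring. To prove $K_q$ avoidable, it therefore suffices to find one balanced $\binom q2$-colouring with no rainbow $K_q$.

For an abelian group $B$ of order $s\ge2$, define a colouring $\chi_B$ on $B\times\{1,\dots,s\}$. Give the edge between $(a,i)$ and $(b,j)$ the colour $a+b$ if $i\ne j$, and a new colour $\infty$ if $i=j$. Each of the $s+1$ colours has degree $s-1$, so $\chi_B$ is balanced.

*Proof of Theorem 4.* The case $q=4$ is the theorem of Clemen and Wagner [5].

**The case $q=5$.** Use the vertex set $\mathbb Z_7\times\{1,2,3\}$. Inside each of the three parts, colour edges by their distance, using three colours. Between parts, colour by the sum of the first coordinates, using seven other colours. Each colour has degree two.

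A rainbow $K_5$ has exactly three edges inside parts, so it meets the parts in $3,1,1$ vertices. Let $T$ be the set of first coordinates of the three vertices in one part, and let $x,y$ be those of the other two. The three distances in $T$ are distinct, so $T-T=\mathbb Z_7$. Hence $t+x=t'+y$ for some $t,t'\in T$, which gives a repeated colour.

**The case $q\ge6$.** Put $s=\binom q2-1$, and suppose that $\chi_{\mathbb Z_s}$ contains a rainbow $K_q$. Exactly one of its edges has colour $\infty$. Its vertices have distinct first coordinates, since two vertices with the same first coordinate would be joined in the same colour to a clique vertex outside their two parts.

The first coordinates thus form a $q$-set $A\subseteq\mathbb Z_s$. One residue $\sigma$ is the sum of exactly two unordered pairs of distinct elements of $A$. Every other residue is the sum of exactly one such pair.

Call two different ordered pairs $(a,b),(a',b')$ of distinct elements of $A$ a *collision* if $a-b=a'-b'$. If the difference $x\ne0$ occurs $n_x$ times, then $\sum_x n_x=2s+2$. The number of collisions is therefore
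$$\sum_{x\ne0}\binom{n_x}2\ge\sum_{x\ne0}(2n_x-3)=s+7.$$

Let $j\le2$ be the number of $a\in A$ with $2a=\sigma$. Every collision satisfies $a+b'=a'+b$, and there are three kinds.

* It involves four distinct elements. Then the common sum is $\sigma$, which gives at most four collisions.
* It involves three distinct elements, say with $a=b'$. Then $2a=a'+b$, which gives at most $2(q+j)$ collisions.
* It involves two elements, which then differ by $s/2$. There is at most one such collision, since two such pairs would produce two different repeated sums.

Thus $s+7\le2q+2j+5$, which is false for $q\ge7$. For $q=6$ we have $s=14$, and the inequality forces $j=2$. Then $\sigma$ is even, so exactly seven pairs have odd sum. But if $A$ has $h$ odd elements, the number of such pairs is $h(6-h)\ne7$. ∎

*Proof of Proposition 5.* For $k\ge2$, the elements of $\mathbb F_2^k$ sum to zero.

(1) Use $\chi_{\mathbb F_2^k}$. To each edge of a cycle assign the sum of the first coordinates of its ends. These elements add up to zero. In a rainbow $C_m$, the edges with colours in $\mathbb F_2^k$ contribute zero in total, while the edge of colour $\infty$ contributes a nonzero element. This is a contradiction.

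(2) Colour the edge $uv$ on $\mathbb F_2^k$ by $u+v$, and take lexicographic powers. By the observation above, the colours of every rainbow triangle sum to zero. A rainbow copy of the given graph uses all the nonzero elements. Its isolated edge would therefore have colour zero, which is impossible. ∎

## 7. Proof of Corollary 3

Part 1 follows from Theorem 1, since $r(C_m)=1$ and $\psi(C_m)=0$. Part 4 follows from Theorem 2 with $H=F$.

**Part 2.** A subgraph $H\subseteq F$ with $\delta(H)\ge3$ satisfies $r(F)\ge e(H)-v(H)\ge e(H)/3$ and $\delta(H)\le\sqrt{2e(H)}$. Hence $\psi(F)=O(r(F)^{3/2})$, and Theorem 1 gives the lower bound. For the upper bound, take $K_q$ with $q=\lceil5(m\log m)^{1/3}\rceil$. Add isolated edges until there are $m$ edges, and apply Theorem 2.

**Part 3.** By breadth-first search, a multigraph with at most $m$ edges and minimum degree at least three has a cycle of length at most $3\log m$. So if $F$ has girth at least $\log^{10}m$, then $\psi(F)=0$.

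If such an $F$ contains a cycle, apply the same fact to its 2-core with the vertices of degree two suppressed. We find in the 2-core either a cycle component, or a segment of a cycle whose inner vertices have degree two, with at least $\frac13\log^9m$ edges. Deleting these edges lowers the cycle rank by one. Repeating this gives $r(F)\le3m/\log^9m$, so Theorem 1 applies.

For the second assertion, Erdős and Sachs [7] proved that, for large $D$ and all $\ell\ge3$, there is a $D$-regular graph of girth at least $\ell$ on at most $D^\ell$ vertices. Take $D=\lceil80\log m\rceil$ and $\ell=\lfloor\log m/(2\log D)\rfloor$. Take disjoint copies with between $m/2$ and $m$ edges in total, and add isolated edges to reach $m$. The resulting graph has $\psi\ge40m\log m$, so it is avoidable by Theorem 2. ∎
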